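\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\dto}{\stackrel{d}{\longrightarrow}}
\newcommand{\pto}{\stackrel{p}{\longrightarrow}}
\newcommand{\qed}{\hfill$\Box$}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{A short proof of asymptotic normality of adaptive estimators\\
for a parabolic linear SPDE model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.}
We give a short, self-contained proof of the theorem of Kaino and Uchida on the joint asymptotic normality of adaptive estimators of the four coefficients of a discretely observed parabolic linear stochastic partial differential equation (SPDE). The quasi maximum likelihood estimator is an explicit function of three inner products, and one norm estimate shows that approximating the coordinate process changes them by a negligible amount. No central limit theorem for the first-stage estimator is needed. The argument works under weaker conditions on the sampling scheme and also applies to a fixed time horizon.

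\section{Introduction}

The model studied in this paper is the SPDE
\begin{align}
&dX_t(y)=\Big(\theta_2\frac{\partial^2X_t(y)}{\partial y^2}+\theta_1\frac{\partial X_t(y)}{\partial y}+\theta_0X_t(y)\Big)dt+\sigma\,dB_t(y),
\quad (t,y)\in[0,T]\times[0,1], \label{spde}\\
&X_t(0)=X_t(1)=0,\qquad X_0(y)=0, \nonumber
\end{align}
with unknown $\theta_0,\theta_1\in\mathbb R$ and $\theta_2,\sigma>0$. True values carry an asterisk. The field is sampled at the times $t_i=ih$, $0\le i\le N$, where $h=T/N$, and at the points $y_j=j/M$, $1\le j\le M$. Put
\[
\sigma_0^2=\frac{\sigma^2}{\sqrt{\theta_2}},\qquad \eta=\frac{\theta_1}{\theta_2},\qquad
\lambda_k=-\theta_0+\frac{\theta_1^2}{4\theta_2}+\pi^2k^2\theta_2,\qquad \phi_k(y)=\sqrt2\sin(\pi ky).
\]
The noise $B$ is a cylindrical Brownian motion on $L^2([0,1],e^{\eta y}dy)$, so the mild solution of (\ref{spde}) is
\begin{equation}\label{series}
X_t(y)=e^{-\eta y/2}\sum_{k\ge1}x_k(t)\phi_k(y),\qquad
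x_k(t)=\sigma\int_0^te^{-\lambda_k(t-s)}dw_k(s).
\end{equation}
Here the $w_k$ are independent Brownian motions, and the series converges in mean square. The Ornstein--Uhlenbeck processes $x_k$ are called the coordinate processes.

For inference on (\ref{spde}) from discrete data, see Bibinger and Trabs (2017), Hildebrandt and Trabs (2021) and Bibinger and Bossert (2022). The first of these papers introduced minimum contrast estimators of $\sigma_0^2$ and $\eta$. Kaino and Uchida (2019) used them to approximate $x_1$, and then fitted an Ornstein--Uhlenbeck process to the approximation at $n$ thinned time points. Their main result (Theorem 4 of the arXiv version, to which we always refer) is the joint asymptotic normality of the resulting estimators of all four coefficients for large $T$. Extensions of the method to small noise and to two space dimensions are in Kaino and Uchida (2020) and Tonaki et al.\ (2022, 2026). Tonaki et al.\ (2025) treat a similar approximation for $T=1$ with an arbitrary estimator of $\eta$ of rate $R$. For the noise in (\ref{spde}), they require $n^{3/2}/R^2\to0$ and $n^{3/2}/M\to0$.

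The only earlier proof of the main result that we know is the original one. It starts from a central limit theorem for the minimum contrast estimators. For this it refers to the method of Bibinger and Trabs (2017), which uses spatial decorrelation and a limit theorem for weakly dependent arrays. It then compares the quasi log-likelihood, its two first derivatives and its three second derivatives with their counterparts for $x_1$, through a long list of remainder terms.

In this paper both parts are replaced by three observations.
\begin{enumerate}
\item The quasi likelihood is that of a linear regression. Its maximizer depends only on the inner products of two vectors of length $O_p(\sqrt n)$. It is therefore enough to approximate these vectors within $o_p(1)$ in Euclidean norm.
\item Bessel's inequality on the grid gives this accuracy whenever the error in $\eta$ is $o_p(n^{-1/2})$. The exponential series separates this error from the data, so their dependence plays no role.
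\item Such a modest rate follows from the mean and variance of the realized variance at a single spatial point.
\end{enumerate}
The only limit theorem that we quote is the martingale central limit theorem, and no estimate is taken from the SPDE literature.

Several ingredients are known. The least squares treatment of an autoregression goes back to Mann and Wald (1943). Hildebrandt (2020), following Davie and Gaines (2001), used the orthogonality and aliasing of the sines on the grid to simulate (\ref{spde}). The expansion of the mean of the realized variance is due, for $T=1$, to Bibinger and Trabs (2017). Hildebrandt and Trabs (2021) control realized variances through norms of Gaussian covariance matrices, and Bibinger and Bossert (2022) exploit the log-linear form of their limit. What we add is the approximation in Lemma \ref{lem2} and the reduction of the theorem to it.

The plan is as follows. Section 2 defines the first-stage estimator and the approximate coordinate process, and states the results for $T=1$. Section 3 states the main theorem and compares it with the original. Section 4 gives examples of sampling schemes, and Section 5 contains the proofs. The Appendix treats the boundary case $\lambda_1^*=0$.

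\section{The case of fixed $T$}

The theorems of this section are for $T=1$. The definitions up to (\ref{xbar}) are made for general $T$, since Section 3 uses them too.

\subsection{Estimation of $\sigma_0^2$ and $\eta$}

Fix $\delta\in(0,1/2)$, and let $[\,\cdot\,]$ denote the integer part. As in Kaino and Uchida (2019), the first stage uses observations at the points
\[
\tilde y_j=\delta+\Big[\frac{\bar M}{m}\Big]\frac{j-1}{M}\in[\delta,1-\delta],\qquad j=1,\dots,m,
\]
where $\bar M=[(1-2\delta)M]$. Throughout, $2\le m\le\bar M$. Apart from this, $m$ is unrestricted and may be fixed or tend to infinity. For $\zeta=(\sigma_0^2,\eta)$, set $f_\zeta(y)=\pi^{-1/2}\sigma_0^2e^{-\eta y}$ and
\[
Z(y)=\frac1{N\sqrt h}\sum_{i=1}^N\big(X_{t_i}(y)-X_{t_{i-1}}(y)\big)^2,\qquad
U(\zeta)=\frac1m\sum_{j=1}^m\big(Z(\tilde y_j)-f_\zeta(\tilde y_j)\big)^2 .
\]
Let $\hat\zeta=(\hat\sigma_0^2,\hat\eta)$ minimize $U$ over a compact subset of $(0,\infty)\times\mathbb R$ containing $\zeta^*$. Compactness serves only to ensure that a minimizer exists: the proof uses just the inequality $U(\hat\zeta)\le U(\zeta^*)$.

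\begin{theorem}\label{thm1}
Let $T=1$ and $N\to\infty$. Then $\hat\zeta-\zeta^*=O_p(N^{-1/2})$.
\end{theorem}

\subsection{Estimation of $\sigma^2$, $\theta_2$ and $\theta_1$}

For $n\le N$, let $\Delta=[N/n]h$ and $s_i=i\Delta$, $0\le i\le n$. Our $n$ is the $N_2$ or $\bar N_2$ of Kaino and Uchida (2019). We have
\begin{equation}\label{round}
1-n/N\le n\Delta/T\le1 .
\end{equation}
The approximate coordinate process is
\begin{equation}\label{xbar}
\bar x(t)=\frac1M\sum_{j=1}^MX_t(y_j)\phi_1(y_j)e^{\hat\eta y_j/2}.
\end{equation}
For $T=1$, define
\[
\check\sigma^2=\frac1{n\Delta}\sum_{i=1}^n\big(\bar x(s_i)-\bar x(s_{i-1})\big)^2,\qquad
\check\theta_2=\Big(\frac{\check\sigma^2}{\hat\sigma_0^2}\Big)^2,\qquad
\check\theta_1=\hat\eta\check\theta_2 .
\]
The limiting covariance matrix is
\[
J=\begin{pmatrix}
2(\sigma^*)^4&4\theta_2^*(\sigma^*)^2&4\theta_1^*(\sigma^*)^2\\
4\theta_2^*(\sigma^*)^2&8(\theta_2^*)^2&8\theta_1^*\theta_2^*\\
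4\theta_1^*(\sigma^*)^2&8\theta_1^*\theta_2^*&8(\theta_1^*)^2
\end{pmatrix}.
\]

\begin{theorem}\label{thm2}
Let $T=1$, $n\to\infty$, $n/N\to0$ and $n/M\to0$. Then
\[
\sqrt n\,\big(\check\sigma^2-(\sigma^*)^2,\ \check\theta_2-\theta_2^*,\ \check\theta_1-\theta_1^*\big)\dto N(0,J).
\]
\end{theorem}

Theorem 2 of Kaino and Uchida (2019) assumes $m=O(N^\rho)$ with $\rho<1/2$, $n^{3/2}/(mN)\to0$ and $n^{3/2}/M^{1-\rho_1}\to0$ with $\rho_1\in(0,1)$. These conditions imply ours, because $n^{3/2}/(mN)=(n/N)^{3/2}\sqrt N/m$. Their estimator of $\sigma^2$ is $n\Delta\check\sigma^2$. It gives the same limit when $\sqrt n(1-n\Delta)\to0$, for instance when $n$ divides $N$. Example 3 shows that this proviso cannot be omitted.

\section{The case of large $T$}

\subsection{Estimation of $\sigma_0^2$ and $\eta$}

For the estimator $\hat\zeta$ of Section 2.1 we need only the following bound. The central limit theorems for $\hat\zeta$ in Theorems 1 and 3 of Kaino and Uchida (2019) are neither used nor reproved here.

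\begin{theorem}\label{thm3}
Let $\lambda_1^*\ge0$, $N\to\infty$ and $h\to0$. Then $\hat\zeta-\zeta^*=O_p(N^{-1/2}+h)$.
\end{theorem}

\subsection{Estimation of all four coefficients}

Let $\psi(u)=\int_0^1e^{-2us}ds$, so that $\Delta\psi(\lambda\Delta)=(1-e^{-2\lambda\Delta})/(2\lambda)$ for $\lambda\ne0$. The quasi log-likelihood is
\[
l_n(\lambda,\sigma^2)=-\frac12\sum_{i=1}^n\left\{\log\big(\sigma^2\Delta\psi(\lambda\Delta)\big)
+\frac{\big(\bar x(s_i)-e^{-\lambda\Delta}\bar x(s_{i-1})\big)^2}{\sigma^2\Delta\psi(\lambda\Delta)}\right\}.
\]
Let $(\hat\lambda,\hat\sigma^2)$ maximize $l_n$ over a fixed set $\Lambda\subset\mathbb R\times(0,\infty)$, compact or not, that has $(\lambda_1^*,(\sigma^*)^2)$ as an interior point. The proof shows that the maximizer exists and is unique with probability tending to one. Put
\[
\hat\theta_2=\Big(\frac{\hat\sigma^2}{\hat\sigma_0^2}\Big)^2,\qquad
\hat\theta_1=\hat\eta\hat\theta_2,\qquad
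\hat\theta_0=-\hat\lambda+\frac{\hat\theta_1^2}{4\hat\theta_2}+\pi^2\hat\theta_2 .
\]
These are exactly the estimators of Kaino and Uchida (2019). We use two conditions.
\begin{description}
\item[{[A]}] $n\to\infty$, \ $n/N\to0$, \ $nh^2\to0$ \ and \ $n^2/(TM^2)\to0$.
\item[{[B]}] $\lambda_1^*>0$, \ $T\to\infty$ \ and \ $T/n\to0$.
\end{description}

\begin{theorem}\label{thm4}
Under {\rm [A]} and {\rm [B]},
\begin{equation}\label{main}
\begin{pmatrix}
\sqrt n\,(\hat\sigma^2-(\sigma^*)^2)\\
\sqrt n\,(\hat\theta_2-\theta_2^*)\\
\sqrt n\,(\hat\theta_1-\theta_1^*)\\
\sqrt T\,(\hat\theta_0-\theta_0^*)
\end{pmatrix}
\dto N\left(0,\begin{pmatrix}J&0\\0&2\lambda_1^*\end{pmatrix}\right).
\end{equation}
\end{theorem}

\begin{corollary}[Kaino and Uchida (2019), Theorem 4 and Corollary 2]\label{cor}
In the regime {\rm [B]}, suppose that for some $\rho\in(0,1/2)$ and $\rho_1\in(0,1)$,
\begin{equation}\label{KU}
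Nh^2\to0,\qquad m=O(h^{-\rho}),\qquad
\frac{n^{5/2}}{T^{3/2}Nm}\to0,\qquad \frac{n^3}{T^2M^{1-\rho_1}}\to0 .
\end{equation}
Then {\rm(\ref{main})} holds, both for $m\to\infty$ and for fixed $m\ge2$.
\end{corollary}

Condition [B] is the ergodic high frequency regime. The original statement leaves it implicit, and the original proof uses it, for example to bound $E[X_t(y)^2]$ uniformly in $t$ and to discard $\sqrt T(\hat\theta_2-\theta_2^*)$. The condition $T\to\infty$ is what large $T$ means. Without $T/n\to0$ the statement is false, as Example 2 shows. For $\lambda_1^*<0$ the matrix in (\ref{main}) is not a covariance matrix. For $\lambda_1^*=0$ it is degenerate, and the Appendix shows that (\ref{main}) still holds.

\section{Examples}

\noindent{\bf Example 1.}
Let $T=q$, $n=q^2$ and $N=q^3$ with $q\to\infty$. Theorem \ref{thm4} applies to any $m\ge2$ once $M/q^{3/2}\to\infty$. The conditions (\ref{KU}) require $m/q^{1/2}\to\infty$ and $M^{1-\rho_1}/q^4\to\infty$. Thus Theorem \ref{thm4} is strictly stronger than Corollary \ref{cor}.

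\medskip
\noindent{\bf Example 2.}
Let $\lambda_1^*>0$, $T=n$, $N=n^3$, $M=n^2$ and $m=[\sqrt n]$. Then [A] holds, and so does (\ref{KU}) with $\rho=\rho_1=1/4$, but $\Delta=1$. Formulas (\ref{avclt}) and (\ref{back}) below do not use $\Delta\to0$. By the delta method, they show that $\sqrt n(\hat\sigma^2/(\sigma^*)^2-1)$ is asymptotically normal with variance
\[
2+\big\{(\log\psi)'(\lambda_1^*)\big\}^2\big(e^{2\lambda_1^*}-1\big)>2 .
\]
Hence (\ref{main}) fails.

\medskip
\noindent{\bf Example 3.}
Let $T=1$, $n=2q^3$, $N=2q^4+q^3$, $m=q$ and $M=N^2$ with $q\to\infty$. The conditions quoted after Theorem \ref{thm2} hold, but $\sqrt n(1-n\Delta)=\sqrt n/(2q+1)\to\infty$. By Theorem \ref{thm2}, $\sqrt n(n\Delta\check\sigma^2-(\sigma^*)^2)\to-\infty$ in probability. This is why we divide by $n\Delta$ in Section 2.2. The estimators of Section 3 need no such correction.

\section{Proofs}

From now on parameters without a hat, check, tilde or prime are the true ones. The letter $C$ and the constants in $O(\cdot)$ depend only on them and on $\delta$. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_{\rm op}$ for the operator norm. We may assume $h\le\Delta\le1$. If $T=1$ or $\lambda_1>0$, then for all $k\ge1$ and $0\le t\le T$,
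\begin{equation}\label{basic}
e^{-\lambda_kt}\le C,\qquad E[x_k(t)^2]=\sigma^2\int_0^te^{-2\lambda_ks}ds\le\frac C{k^2}.
\end{equation}
Lemma \ref{lem1} and Theorems \ref{thm1} and \ref{thm3} use only the first bound, which also holds for $\lambda_1=0$.

\begin{lemma}\label{lem1}
Let $d>0$ and $L\in\mathbb N$ with $Ld\le T$. Let $\Sigma_k$ be the covariance matrix of the increments $x_k(id)-x_k((i-1)d)$, $1\le i\le L$, and let $b_k=\sigma^2\int_0^de^{-\lambda_ks}ds$. Then
\[
\|\Sigma_k\|_{\rm op}\le Cb_k,\qquad |\tr\Sigma_k-Lb_k|\le Cb_k .
\]
\end{lemma}

\noindent{\it Proof.}
Put $a=e^{-\lambda_kd}$. The variables $\xi_i=x_k(id)-ax_k((i-1)d)$ are independent with law $N(0,(1+a)b_k/2)$, and the $i$th increment equals
\[
\xi_i-(1-a)\sum_{l=1}^{i-1}a^{l-1}\xi_{i-l}.
\]
This is a convolution with a sequence of $\ell^1$ norm $1+|1-a^{L-1}|\le C$, which gives the first bound. The variance of the $i$th increment is $b_k\{1-\frac12(1-a)a^{2i-2}\}$. Since $|1-a|\sum_{i=1}^La^{2i-2}\le|1-a^{2L}|\le C$, the second bound follows. \qed

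\bigskip
\noindent{\bf Proof of Theorems \ref{thm1} and \ref{thm3}.}
Let $y\in[\delta,1-\delta]$ and $\gamma=\theta_1^2/(4\theta_2)-\theta_0$. Since $\phi_k(y)^2=1-\cos(2\pi ky)$, the Poisson summation formula gives, for $0<s\le1$,
\[
\sum_{k\ge1}e^{-\lambda_ks}\phi_k(y)^2
=\frac{e^{-\gamma s}}{2\sqrt{\pi\theta_2s}}\sum_{l\in\mathbb Z}\Big(e^{-l^2/(\theta_2s)}-e^{-(l+y)^2/(\theta_2s)}\Big)
=\frac{1+O(s)}{2\sqrt{\pi\theta_2s}} .
\]
In the last step we applied $e^{-u}\le1/u$ to every exponential in the sum except the one equal to $1$. Take $d=h$ and $L=N$ in Lemma \ref{lem1}. Integration over $0<s\le h$ yields
\[
b:=e^{-\eta y}\sum_{k\ge1}b_k\phi_k(y)^2=\sqrt h\,f_\zeta(y)\,(1+O(h)).
\]
The $N$ time increments of $X$ at $y$ form a centered Gaussian vector with covariance matrix $\Sigma=e^{-\eta y}\sum_k\phi_k(y)^2\Sigma_k$. By Lemma \ref{lem1}, $\tr\Sigma=(N+O(1))b$ and $\|\Sigma\|_{\rm op}\le Cb$. Hence
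\[
E[Z(y)]=\frac{\tr\Sigma}{N\sqrt h}=f_\zeta(y)+O(h+N^{-1}),\qquad
\Var Z(y)=\frac{2\tr(\Sigma^2)}{N^2h}\le\frac CN .
\]
With $\varepsilon_N=N^{-1/2}+h$, we get $E[U(\zeta)]\le C\varepsilon_N^2$.

Put $g=f_{\hat\zeta}-f_\zeta$. Then $m^{-1}\sum_jg(\tilde y_j)^2\le2U(\hat\zeta)+2U(\zeta)\le4U(\zeta)$. The pairs $(\tilde y_j,\tilde y_{j+[m/2]})$, $1\le j\le[m/2]$, are disjoint, and there are at least $m/3$ of them. So one of them, say $(y',y'')$, satisfies
\[
g(y')^2+g(y'')^2\le12U(\zeta)=O_p(\varepsilon_N^2),\qquad
y''-y'=\Big[\frac m2\Big]\Big[\frac{\bar M}m\Big]\frac1M\ge\frac{1-2\delta}{12}.
\]
Since $f_\zeta$ is bounded away from zero and $\varepsilon_N\to0$, the affine function
\[
\log\big(f_{\hat\zeta}(y)/f_\zeta(y)\big)=\log(\hat\sigma_0^2/\sigma_0^2)-(\hat\eta-\eta)y
\]
is $O_p(\varepsilon_N)$ at $y'$ and at $y''$. Both of its coefficients are therefore $O_p(\varepsilon_N)$. \qed

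\bigskip
For $T=1$, condition [A] is the hypothesis of Theorem \ref{thm2}. Thus, in the setting of either Theorem \ref{thm2} or Theorem \ref{thm4}, the result just proved and (\ref{round}) give
\begin{equation}\label{pilot}
\hat\zeta-\zeta=o_p(n^{-1/2}),\qquad \frac{n\Delta}T\to1,\qquad \frac n{\Delta M^2}\to0 .
\end{equation}
Nothing else about $\hat\zeta$ will be used.

Write $\lambda=\lambda_1$, $a=e^{-\lambda\Delta}$ and $v=\sigma^2\Delta\psi(\lambda\Delta)$. Define two vectors in $\mathbb R^n$ by
\[
\bx=\big(x_1(s_{i-1})\big)_{i=1}^n,\qquad
\bz=(z_i)_{i=1}^n,\quad z_i=\frac{x_1(s_i)-ax_1(s_{i-1})}{\sqrt v},
\]
and define $\bar\bx$ and $\bar\bz$ in the same way with $\bar x$ in place of $x_1$. Each $z_i$ is standard normal and independent of the past of $w_1$ up to time $s_{i-1}$. In particular,
\begin{equation}\label{size}
E|\bz|^2=n,\qquad E[(\bx\cdot\bz)^2]=E|\bx|^2\le Cn .
\end{equation}

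\begin{lemma}\label{lem2}
Under {\rm(\ref{basic})} and {\rm(\ref{pilot})}, $|\bar\bx-\bx|+|\bar\bz-\bz|=o_p(1)$. Consequently,
\begin{equation}\label{gram}
\big(|\bar\bx|^2,\ \bar\bx\cdot\bar\bz,\ |\bar\bz|^2\big)=\big(|\bx|^2,\ \bx\cdot\bz,\ |\bz|^2\big)+o_p(\sqrt n).
\end{equation}
\end{lemma}

\noindent{\it Proof.}
The second claim follows from the first by (\ref{size}) and the Cauchy--Schwarz inequality. For a function $u$ of time, let
\begin{equation}\label{norm}
\|u\|^2=\sum_{i=1}^nu(s_{i-1})^2+\frac1\Delta\sum_{i=1}^n\big(u(s_i)-u(s_{i-1})\big)^2 .
\end{equation}
Since $v\ge\Delta/C$ and $|1-a|\le C\Delta$, it suffices to prove $\|\bar x-x_1\|=o_p(1)$. We have
\begin{equation}\label{modes}
E\|x_k\|^2\le Cn,\qquad E\|x_k\|^2\le\frac{Cn}{\Delta k^2}.
\end{equation}
The first bound follows from (\ref{basic}) and Lemma \ref{lem1} with $d=\Delta$ and $L=n$, for which $b_k\le C\Delta$. The second follows from (\ref{basic}) alone.

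Let $(f,g)_M=M^{-1}\sum_{j=1}^Mf(y_j)g(y_j)$. The functions $\phi_1,\dots,\phi_{M-1}$ are orthonormal for this product, being the discrete sine basis. Moreover, $\phi_{lM}(y_j)=0$ and $\phi_{lM+k}(y_j)=(-1)^{lj}\phi_k(y_j)$. So every block $\{\phi_k:lM<k<(l+1)M\}$, $l\ge0$, is orthonormal.

For $p\ge0$, put $g_p(y)=y^p\phi_1(y)$ and $c_{p,k}=(\phi_k,g_p)_M$. By (\ref{series}),
\[
u_p(t):=\frac1M\sum_{j=1}^MX_t(y_j)e^{\eta y_j/2}g_p(y_j)=\sum_{k\ge1}c_{p,k}x_k(t).
\]
As $(g_p,g_p)_M\le1$, Bessel's inequality shows that the sum of $c_{p,k}^2$ over any block is at most $1$. The $x_k$ are independent and centered, so (\ref{modes}) gives, uniformly in $p$,
\[
E\Big\|\sum_{k<M}c_{p,k}x_k\Big\|^2\le Cn,\qquad
E\Big\|\sum_{k\ge M}c_{p,k}x_k\Big\|^2\le\sum_{l\ge1}\frac{Cn}{\Delta l^2M^2}\to0 .
\]
For $p=0$ the sum over $k<M$ is exactly $x_1$. Therefore
\[
\|u_0-x_1\|=o_p(1),\qquad S:=\sum_{p\ge1}\frac{\|u_p\|}{p!}=O_p(\sqrt n),
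\]
the latter because $E[S]\le C\sqrt n$ for large $n$.

Finally, let $\epsilon=(\hat\eta-\eta)/2$. Expanding $e^{\epsilon y_j}$ in (\ref{xbar}) gives $\bar x=\sum_{p\ge0}\epsilon^pu_p/p!$. On the event $\{|\epsilon|\le1\}$, whose probability tends to one,
\[
\|\bar x-x_1\|\le\|u_0-x_1\|+|\epsilon|S .
\]
The right side is $o_p(1)$ by (\ref{pilot}). \qed

\bigskip
\noindent{\bf Proof of Theorem \ref{thm2}.}
By definition, $n\check\sigma^2=|\alpha\bar\bz+\beta\bar\bx|^2$ with $\alpha=\sqrt{v/\Delta}$ and $\beta=(a-1)/\sqrt\Delta$. Since $\Delta\le1/n$, we have $\alpha^2=\sigma^2+O(n^{-1})$ and $\beta=O(n^{-1/2})$. So (\ref{size}) and (\ref{gram}) give $n\check\sigma^2=\sigma^2|\bz|^2+o_p(\sqrt n)$, and hence $\sqrt n(\check\sigma^2/\sigma^2-1)\dto N(0,2)$. By (\ref{pilot}) and Taylor's formula,
\begin{equation}\label{delta}
(\check\sigma^2,\check\theta_2,\check\theta_1)-(\sigma^2,\theta_2,\theta_1)
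=\Big(\frac{\check\sigma^2}{\sigma^2}-1\Big)\,c+o_p(n^{-1/2}),\qquad c=(\sigma^2,2\theta_2,2\theta_1).
\end{equation}
The theorem follows because $2c^\top c=J$. \qed

\bigskip
\noindent{\bf Proof of Theorem \ref{thm4}.}

\smallskip
\noindent{\it Step 1: the three inner products.}
Let $\kappa=\sigma^2/(2\lambda)$. Then $E[x_1(s_i)^2]=\kappa(1-a^{2i})$ and, as $x_1$ is Gaussian,
\[
\Cov\big(x_1(s_i)^2,x_1(s_j)^2\big)=2\Cov\big(x_1(s_i),x_1(s_j)\big)^2\le2\kappa^2a^{2|i-j|}.
\]
So the mean and the variance of $|\bx|^2/n-\kappa$ are both $O(1/(n(1-a^2)))=O(1/T)$. Hence $|\bx|^2/n\pto\kappa$.

We use the martingale central limit theorem in the following form (Billingsley (1995), Theorem 35.12, with the Cram\'er--Wold device). Let $(D_{n,i})_{i\le n}$ be an array of vector martingale differences. If the sum of their conditional covariance matrices converges in probability to a constant positive definite matrix $V$, and $\sum_iE|D_{n,i}|^4\to0$, then $\sum_iD_{n,i}\dto N(0,V)$.

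For $D_{n,i}=n^{-1/2}(z_i^2-1,\ x_1(s_{i-1})z_i)$, the conditional covariance matrices add up to $\diag(2,|\bx|^2/n)$, and $\sum_iE|D_{n,i}|^4\le C/n$. Together with (\ref{gram}), this gives
\begin{equation}\label{clt}
\frac{|\bar\bx|^2}n\pto\kappa,\qquad
\frac1{\sqrt n}\big(|\bar\bz|^2-n,\ \bar\bx\cdot\bar\bz\big)\dto N\big(0,\diag(2,\kappa)\big).
\end{equation}

\smallskip
\noindent{\it Step 2: least squares.}
The map $(\lambda',\sigma'^2)\mapsto(a',v')=(e^{-\lambda'\Delta},\sigma'^2\Delta\psi(\lambda'\Delta))$ is a bijection from $\mathbb R\times(0,\infty)$ onto $(0,\infty)^2$. In the new variables,
\[
l_n(\lambda',\sigma'^2)=-\frac n2\log v'-\frac1{2v'}\big|\sqrt v\,\bar\bz-(a'-a)\bar\bx\big|^2 .
\]
By (\ref{clt}), $\bar\bx$ and $\bar\bz$ are linearly independent with probability tending to one. The right side then has a unique maximizer $(\tilde a,\tilde v)$ in $\mathbb R\times(0,\infty)$, namely
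\begin{equation}\label{ls}
\tilde a-a=\sqrt v\,\frac{\bar\bx\cdot\bar\bz}{|\bar\bx|^2},\qquad
\frac{\tilde v}v=\frac1n\Big(|\bar\bz|^2-\frac{(\bar\bx\cdot\bar\bz)^2}{|\bar\bx|^2}\Big).
\end{equation}
From (\ref{clt}) we obtain
\begin{equation}\label{avclt}
\Big(\sqrt n\Big(\frac{\tilde v}v-1\Big),\ \sqrt{\frac nv}\,(\tilde a-a)\Big)\dto N\big(0,\diag(2,1/\kappa)\big).
\end{equation}
In particular, $\tilde a>0$ with probability tending to one. On this event $l_n$ has a unique maximizer $(\tilde\lambda,\tilde\sigma^2)$ in $\mathbb R\times(0,\infty)$, given by
\begin{equation}\label{back}
\tilde\lambda-\lambda=-\frac1\Delta\log\frac{\tilde a}a,\qquad
\frac{\tilde\sigma^2}{\sigma^2}=\frac{\tilde v}v\cdot\frac{\psi(\lambda\Delta)}{\psi(\tilde\lambda\Delta)} .
\end{equation}

\smallskip
\noindent{\it Step 3: return to the coefficients.}
We now use $\Delta\le T/n\to0$. It implies $a\to1$ and $v/\Delta\to\sigma^2$. Since also $n\Delta/T\to1$,
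\[
\sqrt T(\tilde\lambda-\lambda)=-\sigma\sqrt{\frac nv}\,(\tilde a-a)+o_p(1).
\]
Moreover, $|(\log\psi)'|\le2$ and $\Delta|\tilde\lambda-\lambda|=O_p(\sqrt{\Delta/n})$. So the last factor in (\ref{back}) is $1+o_p(n^{-1/2})$. As $\sigma^2/\kappa=2\lambda$, (\ref{avclt}) becomes
\begin{equation}\label{two}
\Big(\sqrt n\Big(\frac{\tilde\sigma^2}{\sigma^2}-1\Big),\ \sqrt T(\tilde\lambda-\lambda)\Big)\dto N\big(0,\diag(2,2\lambda)\big).
\end{equation}
With probability tending to one, $(\tilde\lambda,\tilde\sigma^2)$ therefore lies in $\Lambda$ and equals $(\hat\lambda,\hat\sigma^2)$.

By (\ref{pilot}) and (\ref{two}), the Taylor expansion (\ref{delta}) holds with hats in place of checks. In particular, $\hat\theta_1$ and $\hat\theta_2$ have errors $O_p(n^{-1/2})$, so that
\[
\sqrt T(\hat\theta_0-\theta_0)=-\sqrt T(\hat\lambda-\lambda)+O_p(\sqrt{T/n}).
\]
Combining this with (\ref{delta}) and (\ref{two}) proves (\ref{main}). \qed

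\bigskip
\noindent{\bf Proof of Corollary \ref{cor}.}
We check [A]. Condition [B] gives $n\to\infty$, and $nh^2\le Nh^2\to0$. Since $h\to0$, we have $mh^{3/2}\to0$, and so
\[
\Big(\frac nN\Big)^{5/2}=\frac{n^{5/2}}{T^{3/2}Nm}\cdot mh^{3/2}\to0,\qquad
\frac{n^2}{TM^2}\le\frac{n^3}{T^2M^{1-\rho_1}}\cdot\frac Tn\to0 .
\]
Thus Theorem \ref{thm4} applies. \qed

\section{Appendix}

We show that Theorem \ref{thm4}, and hence Corollary \ref{cor}, remains true if $\lambda_1^*>0$ is replaced by $\lambda_1^*=0$. In this case $x_1=\sigma w_1$, $a=1$ and $v=\sigma^2\Delta$. Theorem \ref{thm3} still gives (\ref{pilot}). The bounds (\ref{basic}) also hold, except that $E[x_1(t)^2]\le\sigma^2T$.

Divide the first sum in (\ref{norm}) by $T$. Then (\ref{modes}) holds again, and the proof of Lemma \ref{lem2} applies with $\bx/\sqrt T$ and $\bar\bx/\sqrt T$ in place of $\bx$ and $\bar\bx$. Here we use $a=1$, so that $\bar\bz-\bz$ involves only increments of $\bar x-x_1$. By Brownian scaling,
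\[
\frac{|\bx|^2}{nT}\dto\sigma^2\int_0^1w_1(s)^2ds,
\]
and this limit is almost surely positive. Also $E[(\bx\cdot\bz)^2]\le\sigma^2nT$. The rescaled form of (\ref{gram}) therefore gives
\[
|\bar\bx|^{-2}=O_p\big((nT)^{-1}\big),\qquad \bar\bx\cdot\bar\bz=O_p(\sqrt{nT}),\qquad |\bar\bz|^2=|\bz|^2+o_p(\sqrt n).
\]
By (\ref{ls}), $\tilde a-1=O_p(n^{-1})$ and $\tilde v/v=|\bz|^2/n+o_p(n^{-1/2})$. By (\ref{back}), $\tilde\lambda=O_p(T^{-1})$ and $\tilde\sigma^2/\sigma^2=|\bz|^2/n+o_p(n^{-1/2})$. This yields (\ref{two}) with $\lambda=0$, and the rest of Step 3 is unchanged.

\section*{References}
\begin{description}

\item Bibinger, M.\ and Bossert, P.\ (2022).
Efficient parameter estimation for parabolic SPDEs based on a log-linear model for realized volatilities. arXiv:2207.00357.

\item Bibinger, M.\ and Trabs, M.\ (2017).
Volatility estimation for stochastic PDEs using high-frequency observations. arXiv:1710.03519.

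\item Billingsley, P.\ (1995).
{\it Probability and Measure}, third edition. Wiley, New York.

\item Davie, A.\ M.\ and Gaines, J.\ G.\ (2001).
Convergence of numerical schemes for the solution of parabolic stochastic partial differential equations.
{\it Mathematics of Computation}, {\bf 70}, 121--134.

\item Hildebrandt, F.\ (2020).
On generating fully discrete samples of the stochastic heat equation on an interval. arXiv:2001.03403.

\item Hildebrandt, F.\ and Trabs, M.\ (2021).
Parameter estimation for SPDEs based on discrete observations in time and space.
{\it Electronic Journal of Statistics}, {\bf 15}, 2716--2776.

\item Kaino, Y.\ and Uchida, M.\ (2019).
Parametric estimation for a parabolic linear SPDE model based on sampled data. arXiv:1909.13557.

\item Kaino, Y.\ and Uchida, M.\ (2020).
Adaptive estimator for a parabolic linear SPDE with a small noise. arXiv:2008.05353.

\item Mann, H.\ B.\ and Wald, A.\ (1943).
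On the statistical treatment of linear stochastic difference equations.
{\it Econometrica}, {\bf 11}, 173--220.

\item Tonaki, Y., Kaino, Y.\ and Uchida, M.\ (2022).
Parameter estimation for linear parabolic SPDEs in two space dimensions based on high frequency data. arXiv:2201.09036.

\item Tonaki, Y., Kaino, Y.\ and Uchida, M.\ (2025).
Volatility change point detection for linear parabolic SPDEs. arXiv:2512.01277.

\item Tonaki, Y., Kaino, Y.\ and Uchida, M.\ (2026).
Small noise asymptotics for linear parabolic SPDEs in two space dimensions with unknown damping factors. arXiv:2609.11162.

\end{description}

\end{document}
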